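# Anticoncentration of uniform spanning trees: all degrees, and the sharp minimum-degree bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho(G)$ be the largest probability that a uniform spanning tree of a connected $n$-vertex graph $G$ lies in a given isomorphism class. Lee proved that $\rho(G)\le e^{-\Omega(n)}$ when $G$ is almost regular and has sufficiently large degree. We prove this for every graph with minimum degree at least 3 and bounded ratio of maximum to minimum degree. This settles, in a stronger form, Lee's conjecture that connected $d$-regular graphs have exponentially many non-isomorphic spanning trees for every $d\ge3$. With no assumption on the maximum degree, we prove that minimum degree $d\ge3$ implies $\rho(G)=O_d(n^{-(d-1)/2})$. This is best possible up to the constant factor.

## 1. Introduction

Graphs are finite and simple. For a connected $n$-vertex graph $G$, let $\mathcal T$ be a uniformly random spanning tree, and put
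$$\rho(G)=\max_F\ \Pr(\mathcal T\cong F),$$
where $F$ ranges over $n$-vertex trees. Then $G$ has at least $1/\rho(G)$ non-isomorphic spanning trees. We write $\delta$ and $\Delta$ for the minimum and maximum degrees of $G$.

### Previous results

- Lee [7, Theorem 1.5] proved $\rho(G)\le e^{-n/2000}$ when all degrees lie in $(1\pm10^{-10})d$ and $d$ is sufficiently large. He conjectured that connected $d$-regular graphs have exponentially many non-isomorphic spanning trees for every $d\ge3$ [7, Conjecture 4.1].
- Beke, Bošković, Kamčev and Wang [2] proved the asymptotically optimal bound $\rho(G)\le e^{-(1-o_d(1))n}$ for $d$-regular graphs. For irregular graphs, their embedding bound and Kostochka's theorem [6] give $\rho(G)\le(\Delta/(e\delta))^ne^{o_\delta(1)n}$. This requires $\delta$ to be large and $\Delta/\delta<e$.
- Bitonti, Michel and Scott [3] proved $\rho(G)\le n^{-\Omega(d)}$ when $\delta\ge d$, $d$ is sufficiently large, and $n$ is large in terms of $d$.
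- For the number of isomorphism classes, Beke [1], extending Wang [9], obtained $(\alpha-o_d(1))^n$ for $d$-regular graphs, where $\alpha$ is Otter's constant. Yan and Zhang [10] showed that $K_{d,n-d}$ has the fewest classes among connected graphs with $\delta\ge d\ge3$, for large $n$. These counting results give no upper bound on $\rho$.

### New results

Our first theorem removes the large-degree hypothesis from Lee's theorem and allows any degree ratio.

**Theorem 1.** *There are absolute constants $c,C>0$ such that every connected $n$-vertex graph with $\delta\ge3$ satisfies*
$$\rho(G)\le\exp\big(-c\,(\delta/\Delta)^C\,n\big).$$

In particular, every connected $d$-regular graph with $d\ge3$ has at least $e^{cn}$ non-isomorphic spanning trees. This proves Lee's Conjecture 4.1, with a constant independent of $d$.

Our second theorem drops regularity altogether.

**Theorem 2.** *Fix $d\ge3$, and let $G$ be a connected $n$-vertex graph with $\delta\ge d$.*

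1. *We have $\rho(G)\le C_d\,n^{-(d-1)/2}$, where $C_d$ depends only on $d$.*
2. *For every $A$ there is $\eta=\eta(d,A)>0$ such that $\Pr(\mathcal T\cong F)=O_{d,A}(n^{-A})$ for every tree $F$ of maximum degree less than $\eta n$.*

Part 1 replaces the exponent $\Omega(d)$ of [3] by the optimal one, for every $d\ge3$. As we recall it, the concluding section of [3] conjectures this exponent, up to a factor $1-o(1)$, for large $d$.

### Sharpness

Cycles show that both theorems need minimum degree at least 3.

Consider a spanning tree of $K_{a,n-a}$ and delete its leaves in the part of size $n-a$. What remains is a core with fewer than $2a$ vertices. Given the core, the deleted leaves choose their neighbours independently and uniformly.

For fixed $a=d$, there are boundedly many core shapes, and the most likely vector of leaf counts has probability $\Theta_d(n^{-(d-1)/2})$. So Theorem 2(1) is sharp up to the value of $C_d$.

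For $n=(K+1)a$, there are at most $e^{O(a)}\binom na$ isomorphism classes, so $\rho\ge\exp(-O(n\log(2K)/K))$. Hence a polynomial loss in $\Delta/\delta$ is necessary in Theorem 1. We do not determine the best $C$. For regular graphs of large degree, the constant in [2] is better than our $c$.

### Method

We partition the spanning trees into product sets, in which small subtrees are reattached independently. We then apply Littlewood–Offord estimates to isomorphism invariants. The resampling extends the leaf reconfiguration idea of [3]. Branch profiles and their affine dimension were used for counting in [10], and our count of embeddings in Section 3 is similar to one in [1].

## 2. Tools

Write $d_v$ for the degree of $v$ in $G$. In a tree $T$ rooted at $o$, let $p(v)$ be the parent of $v$. Every vertex counts as its own ancestor and descendant, and $T_v$ is the set of descendants of $v$. A *tip* is a vertex with no children. A *bit* is a uniform $\{0,1\}$ variable, and different bits are independent. A bit *affects* a function if the function depends on it.

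Besides standard facts such as Chernoff bounds, we use two published results.

**Pemantle–Peres [8].** If $f:\{0,1\}^{E(G)}\to\mathbb R$ is 1-Lipschitz for the Hamming distance, then for $a\ge0$,
$$\Pr\big(f(\mathcal T)-\mathbb Ef(\mathcal T)\ge a\big)\le e^{-a^2/(8n)}.$$

**Kostochka [6].** If $\delta\ge3$, then $G$ has at least $e^{-O(n\log^2\delta/\delta)}\prod_vd_v$ spanning trees.

**Lemma 3.** *If $\delta\ge3$, then $\mathcal T$ has fewer than $n/60$ leaves with probability at most $e^{-n/115200}$.*

*Proof.* Let $\ell$ be the number of leaves and $\lambda=\mathbb E\ell/n$. Put
$$w_y=\sum_{x\in N(y)}\frac1{d_x},\qquad a_y=\sum_{x\in N(y)}\frac{\Pr(y\text{ is a leaf},\ xy\notin\mathcal T)}{d_x}.$$
Then $\sum_y w_y=n$ and $a_y\le w_y\Pr(y\text{ is a leaf})$.

Fix $x$. For a pair $(T,y)$ with $y\in N(x)$ and $xy\notin T$, let $xz$ be the first edge of the $T$-path from $x$ to $y$. The map $(T,y)\mapsto(T+xy-xz,\,z)$ is an involution, and it raises the degree of $y$ by one. Hence
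$$a_y=\sum_x\frac1{d_x}\,\mathbb E\,\#\{z\in N(x): xz\notin\mathcal T,\ \text{the $x$–$z$ path starts with }xy,\ \deg_{\mathcal T}y=2\}.$$
For each tree, at most two vertices $x$ contribute, each at most 1. So $a_y\le2$, and Cauchy–Schwarz gives
$$\sum_ya_y\le\sum_y\sqrt{2w_y\Pr(y\text{ is a leaf})}\le n\sqrt{2\lambda}.$$

On the other hand, suppose $x$ and both its tree neighbours have tree degree 2. Then $x$ contributes $(d_x-2)/d_x\ge1/3$ to the sum over $y$. The number of other vertices is at most
$$\sum_{\deg v\ne2}(\deg v+1)\le2\ell+4\sum_{\deg v\ge3}(\deg v-2)\le6\ell.$$
Thus $(1-6\lambda)/3\le\sqrt{2\lambda}$, which forces $\lambda>1/30$. Apply Pemantle–Peres to $-\ell/2$ with $a=n/120$. ∎

The next lemma is a version of Halász's inequality [5]. The argument by Hölder's inequality is standard; see [4].

**Lemma 4.** *Let $Z_1,\dots,Z_m$ be independent random integer vectors. Suppose each has $r+1$ affinely independent values, each of probability at least $p$. Then $\Pr(\sum Z_j=b)\le(r/(pm))^{r/2}$ for every $b$.*

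*Proof.* After applying a generic integer linear map, we may assume the vectors lie in $\mathbb Z^r$. Let $a_1,\dots,a_r$ be linearly independent differences of the given values of $Z_j$, and let $\phi_j(\theta)=\mathbb Ee^{2\pi i\theta\cdot Z_j}$. For each $k$,
$$|\phi_j(\theta)|\le1-2p+2p|\cos(\pi a_k\cdot\theta)|\le e^{-p\sin^2(\pi a_k\cdot\theta)}.$$
Take the geometric mean over $k$. The map $\theta\mapsto(a_k\cdot\theta)_k$ preserves the uniform measure on $(\mathbb R/\mathbb Z)^r$, so
$$\int|\phi_j|^m\le\Big(\int_{-1/2}^{1/2}e^{-4pmt^2/r}\,dt\Big)^r\le\Big(\frac r{pm}\Big)^{r/2}.$$
Fourier inversion bounds the probability by $\int\prod_j|\phi_j|$, and Hölder's inequality finishes the proof. ∎

**Lemma 5.** *Let $X_1,\dots,X_m$ be affine functions of bits, with integer coefficients. Suppose each function is affected by at least $k$ bits, and each bit affects at most two functions. Then there is $I\subseteq[m]$ with $|I|\ge m/2$ such that $(X_i)_{i\in I}$ takes each value with probability at most $(4/k)^{|I|/2}$.*

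*Proof.* Form a multigraph on $[m]$ with one edge for each bit that affects two functions. Let $I$ be the larger side of a maximum cut. Each $X_i$ with $i\in I$ is affected by at least $k/2$ bits that affect no other member of $I$. Condition on all remaining bits. These $X_i$ become independent, and Lemma 4 applies to each with $r=1$ and $p=1/2$. ∎

**Menus.** Fix a root $o$ and integers $1\le q_v\le d_v$. Given $\mathcal T$, choose independently for each $v\ne o$ a uniformly random $q_v$-subset $D(v)\subseteq N(v)$ containing $p(v)$. We call $D(v)$ the *menu* of $v$. Let $\Omega_D$ be the set of spanning trees with $p(v)\in D(v)$ for all $v\ne o$. All possible pairs $(T,D)$ are equally likely. Hence, given $D$, the tree $\mathcal T$ is uniform on $\Omega_D$.

We use two averaging facts.

**(M)** A random variable in $[0,N]$ with mean at least $2\beta N$ is at least $\beta N$ with probability at least $\beta$.

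**(T)** Suppose auxiliary random data determine a partition of the possible trees into *boxes*, some of them called *useful*. Suppose that, given the data and its box, the random tree is uniform on that box. Let $\mathcal E$ be a set of trees. Assume that, given any tree in $\mathcal E$, its box is useful with probability at least $\gamma$. If at most a fraction $\lambda$ of each useful box lies in $\mathcal E$, then $\Pr(\mathcal E)\le\lambda/\gamma$.

Indeed, $\gamma\Pr(\mathcal E)\le\Pr(\mathcal E\text{ holds and the box is useful})\le\lambda$.

## 3. Proof of Theorem 1

For a tree $F$, put $H_J(F)=\sum_{x:\deg x>J}\log((\deg x)!)$.

**Proposition 6.** *Let $J$ be a sufficiently large integer. Suppose $\delta\ge3$, $\Delta\le J\delta$ and $n\ge J^{61}$. If $F$ has at least $n/60$ leaves and $H:=H_J(F)\le n/J^{60}$, then $\Pr(\mathcal T\cong F)\le e^{-n/J^{60}}$.*

*Proof.* Fix a root $o$ of $G$ and a root of $F$. Let $\mathcal E$ be the set of spanning trees isomorphic to $F$ as rooted trees. It suffices to prove
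$$\Pr(\mathcal E)\le2J^8e^{-n/J^{59}},\tag{1}$$
and then sum over the $n$ roots of $F$.

**Counting embeddings.** Let $F^{(k)}$ be the subtree of vertices of $F$ with at least $k$ descendants. It has at most $n/k$ tips.

Let $B$ be a subtree of $F$ that contains the root and has at most $b$ tips. Write $c_B(x)$ for the number of children of $x$ in $B$. Any rooted tree has at most
$$\prod_{x\in B}c_B(x)!\le J^be^H\tag{2}$$
root-preserving embeddings in $B$. To see this, order the children of each vertex of the source tree. Every embedding sends $i$th children to $i$th children for some ordering of the children in $B$, which gives the product. The inequality follows from $c!\le J^{c-1}$ for $1\le c\le J$ and $\sum_x(c_B(x)-1)_+<b$.

**Boxes.** Take menus of size two. *Freeze* $o$, and freeze each other vertex independently with a probability $\pi$ specified below. Call $x$ a *site* of $T\in\Omega_D$ if both vertices of $D(x)$ are frozen and $T_x$ contains no frozen vertex.

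The subtrees of the sites are disjoint. Deleting them leaves a tree, the *core*, which contains every frozen vertex. Giving each site either parent in its menu produces a tree with the same sites and the same core. This partitions $\Omega_D$ into boxes, each parametrised by one bit per site.

**Two kinds of tree.** Put $s=J^3$ and fix $T\in\mathcal E$. For $x\ne o$ and $y\in N(x)\setminus\{p(x)\}$, give the pair $(x,y)$ weight $1/(d_x-1)$. This is the probability that $y\in D(x)$.

The pairs $(v,u)$ in which $v$ is a non-root leaf have total weight at least $3n/200$. Each satisfies one of the following:

1. $|T_u|>s$;
2. $u$ and $p(v)$ have different depths;
3. $|T_u|\le s$, and $u$ and $p(v)$ have the same depth.

In case 3, consider the reversed pair $(u,v)$. We have $v\notin T_u$, and the depths of $v$ and $p(u)$ differ by 2. The weight of $(u,v)$ is at least $1/(2J)$ times that of $(v,u)$. Therefore $\mathcal E=\mathcal E_1\cup\mathcal E_2$, where:

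- for $T\in\mathcal E_1$, the pairs of type 1 have total weight at least $n/200$;
- for $T\in\mathcal E_2$, the pairs $(x,y)$ with $|T_x|\le s$, $y\notin T_x$ and $\operatorname{depth}(y)\ne\operatorname{depth}(p(x))$ have total weight at least $n/(400J)$.

**The set $\mathcal E_1$.** Take $\pi=1/2$. Let $U$ be the set of vertices that lie in the menu of a site and have at least $s/2$ descendants in the core. Call a box useful if $|U|\ge n/J^2$.

Fix $T\in\mathcal E_1$. Let $\mu_u\le2J$ be the total weight of the type 1 pairs ending at $u$. With probability at least $1-e^{-\mu_u}\ge\mu_u/(4J)$, one of these pairs $(v,u)$ has $u\in D(v)$. Given this, with probability at least $1/16$ the leaf $v$ is a site and at least $s/2$ vertices of $T_u$ are frozen. Hence $\mathbb E|U|\ge n/(12800J)\ge2n/J^2$. By (M), the box is useful with probability at least $J^{-2}$.

In a useful box, any rooted isomorphism to $F$ maps the subtree of the core spanned by $U\cup\{o\}$ into $F^{(s/2)}$. By (2), there are at most $J^{2n/s}e^H$ such maps.

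Each map prescribes the number of children of every $u\in U$. This is a linear system in the bits. It has $|U|$ nonzero rows and at most two nonzero entries in each column, so its rank is at least $|U|/2$. It therefore holds with probability at most $2^{-|U|/2}$. By (T),
$$\Pr(\mathcal E_1)\le J^2\cdot J^{2n/J^3}e^H\,2^{-n/(2J^2)}\le J^2e^{-n/J^{59}}.$$

**The set $\mathcal E_2$.** Take $\pi=1/s$. Call a site *uneven* if its two possible parents have different depths. Call a box useful if it has at least $2n/J^8$ uneven sites. For $T\in\mathcal E_2$, the expected number of uneven sites is at least
$$\frac n{400J}\,s^{-2}(1-1/s)^s\ge\frac{4n}{J^8}.$$
So its box is useful with probability at least $J^{-8}$.

Consider a useful box containing some $T\in\mathcal E$. In $T$, at most $H$ vertices have a parent of degree greater than $J$. Hence there is a set $U$ of at least $n/J^9$ core vertices, each of which is the parent in $T$ of an uneven site.

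Put $k=J^{48}$. Process the core from the tips to the root. *Mark* a vertex if it has at least $k$ descendants in $U$ that are not descendants of previously marked vertices. Let $m$ be the number of marks.

A marked vertex with $j$ children accounts for between $k$ and $kj$ new vertices of $U$, and fewer than $k$ are left at the end. Thus $km\le|U|\le k(1+Jm+H)$, which gives
$$\frac n{2kJ^{10}}\le m\le\frac nk.$$

For a tree in the box and a marked vertex $z$, let $X_z$ be the sum of the depths of all vertices whose nearest marked ancestor is $z$. Each $X_z$ is affine in the bits, and each bit affects at most two of them.

Suppose an uneven site has a possible parent whose nearest marked ancestor is $z$. Changing its parent either removes its subtree from the sum $X_z$ or shifts all depths in that subtree by the same nonzero amount. So each $X_z$ is affected by at least $k$ bits. By Lemma 5, the vector $(X_z)$ takes each value with probability at most $(4/k)^{m/4}$.

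Let $P$ be the subtree of the core spanned by $o$ and the marks. A rooted isomorphism to $F$ maps $P$ into $F^{(k)}$, and its restriction to $P$ determines every $X_z$. The image of $P$ lies in a subtree spanned by the root and at most $m$ tips of $F^{(k)}$. There are at most $(en/(km))^m$ such subtrees, and (2) applies to each. The fraction of the box lying in $\mathcal E$ is therefore at most
$$(2eJ^{10})^m\,J^me^H\,(\sqrt2\,J^{-12})^m\le e^{-m}\le e^{-n/J^{59}}.$$
By (T), $\Pr(\mathcal E_2)\le J^8e^{-n/J^{59}}$. This proves (1). ∎

*Proof of Theorem 1.* Let $K=\lceil\max(\Delta/\delta,K_0)\rceil$, where $K_0$ is a large absolute constant. We first show that
$$\rho(G)\le e^{-n/K^{13000}}\quad\text{if }n\ge K^{13000}.\tag{3}$$
By Lemma 3, we need only consider trees with at least $n/60$ leaves. If $\delta<K^{200}$, apply Proposition 6 with $J=K^{201}$. Then $H_J=0$ for every spanning tree.

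If $\delta\ge K^{200}$, take $J=K^3$. Let each $v\ne o$ independently choose a uniformly random neighbour, and let $c_u$ be the number of vertices choosing $u$. For any vertex set $U$, a union bound gives
$$\Pr(c_u=j_u\text{ for all }u\in U)\le\prod_{u\in U}K^{j_u}/j_u!.$$
Consequently
$$\mathbb E\prod_{u:c_u\ge J}\sqrt{(c_u+1)!}\le\Big(1+\sum_{j\ge J}\frac{K^j\sqrt{(j+1)!}}{j!}\Big)^n\le e^{2^{-J}n}.$$
By Kostochka's theorem, $\Pr(\mathcal T=T)$ is at most $e^{n/K^{190}}$ times the probability that these choices form the parent map of $T$. Hence
$$\mathbb Ee^{H_J(\mathcal T)/2}\le\exp(n/K^{190}+2^{-J}n).$$
Markov's inequality gives $\Pr(H_J(\mathcal T)>n/J^{60})\le e^{-n/(4J^{60})}$. Proposition 6 covers all other trees, so (3) holds.

For $n<K^{13000}$ it suffices to show that $\rho(G)\le1-c_0$ for an absolute $c_0>0$. Theorem 2, whose proof does not use this section, gives this for all but finitely many graphs. It remains to check that $\rho(G)<1$ whenever $\delta\ge3$.

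Extend a longest path $v_1\dots v_k$ to a spanning tree $T$. Then $v_k$ is a leaf of $T$ and has at least three $G$-neighbours on the path. The function $i\mapsto\sum_w\operatorname{dist}_{T-v_k}(v_i,w)$ is strictly convex, so it is not constant on these neighbours. Reattaching $v_k$ therefore gives two trees with different sums of pairwise distances. ∎

## 4. Anticoncentration of multisets

When degrees are unbounded, the embedding count (2) is too expensive. We instead use invariants that are unordered collections of numbers.

**Lemma 7.** *For every integer $A\ge1$ there is $M$ such that, for every $c>0$, the following holds for some $\eta>0$ and all large $n$. Consider finitely many variables*
$$X_z=a_z+\sum_if_{iz}(\xi_i),\tag{4}$$
*where the $\xi_i$ are bits and all $a_z,f_{iz}(0),f_{iz}(1)$ are nonnegative integers. Assume that:*

- *each bit affects at most two variables;*
- *there are at least $cn$ disjoint sets of $M$ bits, called bundles, and all bits of a bundle affect a common variable, its centre.*

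*Let $\mathfrak m$ be a multiset of nonnegative integers with sum at most $n$ and maximum at most $\eta n$. Then the multiset $\{X_z\}$ equals $\mathfrak m$ with probability at most $n^{-A}$.*

*Proof.* Put $r=160A$, $m=2r+1$, $M=m^2$ and $\eta=c/(48A)$.

A variable affected by $b$ bits dominates a $\operatorname{Bin}(b,1/2)$ variable. So it is at most $b/4$ with probability at most $e^{-b/8}$. We may therefore assume that every variable is affected by at most $4\eta n$ bits. Call a variable *heavy* if it is affected by at least $n^{0.9}$ bits, and *light* otherwise.

Suppose there are at least $6A$ heavy variables. Apply Lemma 5 to $6A$ of them, obtaining a set $I$ with $|I|\ge3A$. With probability $1-O(e^{-n^{0.9}/8})$, all these variables exceed $n^{0.9}/4$. The multiset $\mathfrak m$ has at most $4n^{0.1}$ entries that large. So the required probability is at most
$$(4n^{0.1}\cdot2n^{-0.45})^{3A}+O(e^{-n^{0.9}/8})\le n^{-A}.$$

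Now suppose there are fewer than $6A$ heavy variables. At most $24A\eta n=cn/2$ bundles have a heavy centre. From the others, greedily select at least $cn^{0.1}/(2M+2)$ bundles so that no light variable is affected by two selected bundles. Condition on all bits outside the selected bundles.

Let $e_j$ be the unit vector indexed by the integer $j$. The histogram $\sum_{z\text{ light}}e_{X_z}$ is a constant plus a sum of independent vectors, one for each selected bundle. We claim that the values of each such vector have affine dimension at least $r$.

Consider a bundle with centre $X_z$. Classify its bits by the other light variable they affect, with one class for "none". Since $M=m^2$, one of two cases holds.

- *Some class has at least $m$ bits.* Vary only these bits. Up to a constant, the vector is $e_{X_z}$ or $e_{X_z}+e_{X_{z'}}$, and $X_z$ takes at least $m+1$ values. These vectors have supports of size at most two, which together cover at least $m+1$ coordinates. Their linear span has dimension at least $r+1$, so their affine dimension is at least $r$.
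- *There are at least $m$ classes.* Vary one bit from each of $m$ classes. Take the mixed second difference in the first two bits, which change $X_z$ by $b_1,b_2\ne0$. All variables except the centre cancel, leaving $e_a-e_{a+b_1}-e_{a+b_2}+e_{a+b_1+b_2}$. As the other $m-2$ bits vary, $a$ takes at least $m-1$ values. Distinct translates of a nonzero finitely supported vector are linearly independent, so the affine dimension is at least $m-1\ge r$.

This proves the claim. By Lemma 4 with $p=2^{-M}$, the histogram takes each value with probability $O(n^{-r/20})=O(n^{-8A})$.

If $\{X_z\}=\mathfrak m$, the histogram is determined by the values of the heavy variables. There are at most $(n+1)^{6A}$ possibilities for these, and a union bound finishes the proof. ∎

## 5. A structure lemma

This section is deterministic. Let $G$ have minimum degree at least $d\ge3$. Fix a root $o$, a subtree $Y$ of $G$ containing $o$, and menus $D$. We also view $D$ as the digraph with arcs $v\to u$ for $u\in D(v)$. Let $T\in\Omega_D$ contain $Y$, and let $h(v)$ be the distance in $T$ from $v$ to $Y$.

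**Branches and flexible sets.** A *branch* is a component of $T-Y$. It is rooted at its *top*, the vertex with $h=1$. The *profile* of a collection of branches is the vector that counts, for each $y\in Y$ and each rooted tree $\sigma$, the branches attached to $y$ and isomorphic to $\sigma$.

A set $W\subseteq V(G)\setminus Y$ is *flexible* if:

- it is closed under taking descendants in $T$, and it induces a weakly connected subgraph of $D$;
- there are $d$ acyclic ways to give its vertices parents from their menus, all lying in $W\cup Y$, such that the $d$ resulting collections of branches on $W$ have affinely independent profiles.

**Moves.** A *move at* $x\notin Y$ changes the parents of some vertices of $W=T_x$, within their menus. Afterwards $W$ must again form a single subtree hanging from a vertex outside $W$. The *size* of the move is $|W|$. Its *feet* are the old and new vertices from which $W$ hangs. A move is *simple* if only the parent of $x$ changes.

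Moves at distinct vertices are *compatible* if neither moved set contains a foot of the other move. Their sets are then disjoint, since $T_x\subsetneq T_{x'}$ implies $p(x)\in T_{x'}$.

**Statistics.** A *statistic* is a family $(X_z)_{z\notin Y}$ of one of three kinds. Each kind has its own *admissible* moves.

- **(a)** $X_z$ is the number of children of $z$. Simple moves are admissible.
- **(b)** Fix $t\ge2$, and call $z\notin Y$ an *anchor* if $h(z)\equiv1\pmod t$. For an anchor, $X_z$ is the number of descendants at distances $1,\dots,t$. For other vertices, $X_z=0$. Moves of single leaves are admissible.
- **(c)** Fix $\Lambda\subseteq\mathbb N$. For the top $z$ of a branch, $X_z=|\{v\in T_z:h(v)\in\Lambda\}|$. For other vertices, $X_z=0$. All moves are admissible.

In all cases $\sum_z X_z\le n$ and $X_z\le|T_z|$. A move *affects* $z$ if it changes $X_z$. The *anchor of* $u\notin Y$ is its nearest ancestor that is an anchor.

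Suppose pairwise compatible admissible moves are performed or not according to bits. Then the statistic has the form (4). Indeed, apart from constants, a moved set in either of its positions contributes to at most one $X_z$. This $z$ is its foot in (a), the anchor of its foot in (b), and the top of its branch in (c). So each move affects at most two vertices. Its effect depends only on the move and on the paths from its feet to $o$.

A *bundle of moves* is a set of $M$ admissible moves that affect a common vertex.

**Lemma 8.** *For all $d\ge3$ and $M$ there are $q,s,c>0$ such that the following holds for large $n$. Suppose $|D(v)|=\min(d_v,q)$ for all $v\ne o$, and $T$ has at least $n/60$ leaves outside $Y$. Then at least one of the following holds.*

- **(A)** *For some statistic there are at least $cn$ disjoint bundles of moves. All their moves are pairwise compatible and have size at most $s$.*
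- **(B)** *There are at least $cn$ disjoint flexible sets of size at most $s$.*

*Proof.* We say that we *win* if we obtain (A) or (B) with constants depending only on $d$ and $M$. None of the constants below depends on $q$. Finitely many steps require $q$ to exceed a constant, and we choose $q$ to satisfy all of them. A vertex $v\ne o$ with $d_v\le q$ has the *full* menu $N(v)$.

We begin with three observations, valid for any constants $a>0$ and $b\ge1$.

**(F1)** *We win if there are $N\ge an$ admissible moves of size at most $b$, at distinct vertices, each affecting a vertex of a set $Z$ with $|Z|\le N/(10bM)$.*

Each vertex lies in at most $b$ of the moved sets. So there are at most $2bN$ incompatible pairs, and Turán's theorem gives $N/(5b)$ pairwise compatible moves. Assign each to a vertex of $Z$ that it affects, and split the moves assigned to each vertex into bundles. At most $M|Z|$ moves are left over, so we obtain at least $N/(10bM)$ bundles.

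**(F2)** *There is $q_0=q_0(a,b)$ such that, for $q\ge q_0$, we win if at least $an$ vertices $x\notin Y$ have $|T_x|\le b$ and $d_x\ge q_0$.*

If $D(x)$ contains $d$ vertices of $Y$, then $T_x$ is flexible, because attaching it to these vertices gives $d$ distinct unit vectors as profiles. If this holds for half of the vertices $x$, the maximal such sets give (B).

Otherwise, at least $an/2$ of the vertices $x$ each have at least $q_0-d-b$ menu entries outside $Y\cup T_x\cup\{p(x)\}$. Let $Z$ be a uniformly random set of $\lfloor an/(40bM)\rfloor$ vertices. For large $q_0$, each such $x$ has one of these entries in $Z$ with probability at least $1/2$. So for some $Z$, at least $an/4$ of them have a simple move to a vertex of $Z\setminus Y$. Apply (F1) with statistic (a).

The *volume* of a vertex set is the sum of its degrees in $G$.

**(F3)** *There is $b_0=b_0(a)$ such that, for $q$ large enough, we win if more than $an$ branches have volume greater than $b_0$.*

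At least $an/2$ of these branches have at most $2/a$ vertices. Each of those contains a vertex of degree at least $ab_0/2$. Apply (F2).

Now put
$$t=6000M,\qquad\theta=2/t,\qquad k=t^2,\qquad\varepsilon=\theta/(40kM).$$

**Case 1: there are at most $\varepsilon n$ branches.**

Call a move *shifting* if it changes the multiset of values of $h$ on the moved set. It suffices to find $\theta n/2$ shifting moves of size at most $k$ at distinct vertices.

To see this, consider statistic (c) with a uniformly random $\Lambda\subseteq[n]$. Let $z$ be the top of the branch of $T$ containing the moved set. A shifting move changes $X_z$ by a nonzero linear form in the indicators of $\Lambda$, whether or not the set stays in that branch. So it affects $z$ with probability at least $1/2$. For some $\Lambda$, at least $\theta n/4$ of the moves affect a top, and (F1) applies.

Call $x\notin Y$ *big* if $|T_x|>k$, and *small* otherwise. The big vertices form a forest with at most $n/k$ tips. Partition this forest into at most $n/k$ descending paths. There are then at most $n/t+n/k\le\theta n$ big anchors. Let $Z_0$ consist of the highest $t$ vertices of each path, or the whole path if it is shorter. Then $|Z_0|\le tn/k\le\theta n$.

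At least $n/75$ leaves $v\notin Y$ have their parent $u$ outside $Y$. For each, choose $u'\in D(v)\setminus\{u\}$, and consider the move of $v$ to $u'$. At least $n/300=10M\theta n$ of these leaves fall into the same one of the following four classes.

1. *$h(u)\ne h(u')$.* The moves are shifting, and we win.
2. *$h(u)=h(u')$, both are big, and their anchors differ.* Each move affects a big anchor in statistic (b). Apply (F1).
3. *$h(u)=h(u')$, both are big, and they have the same anchor.* The vertices $u,u'$ lie on different descending paths, at most one of which contains this anchor. Hence one of $u,u'$ lies in $Z_0$. Apply (F1) with statistic (a).
4. *$h(u)=h(u')$, and one of $u,u'$ is small.*

In class 4, choose a small $w\in\{u,u'\}$ for each leaf. If at most $\theta n$ distinct vertices are chosen, apply (F1) with statistic (a). Otherwise, by (F2), we may assume that at least $\theta n/2$ distinct chosen vertices have full menus. There is a shifting move of size at most $k$ at each such $w$:

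- If $w=u'$, make $v$ the parent of $u'$. This is allowed because $v\notin T_{u'}$. It raises $h$ by 2 on $T_{u'}$.
- If $w=u$, make $u'$ the parent of $v$, and $v$ the parent of $u$. This is allowed because $u'\notin T_u$. It preserves $h(v)$ and raises $h$ by 2 on the rest of $T_u$.

So we win in Case 1.

**Case 2: there are more than $\varepsilon n$ branches.**

An *$i$-cluster* is a union $B_1\cup\dots\cup B_i$ of distinct branches such that $G[B_1\cup\dots\cup B_j]$ is connected for every $j\le i$. A cluster $W$ of volume at most $q$ has full menus. We show that it is flexible in each of two situations.

*Suppose $W$ is a $d$-cluster.* For $j=1,\dots,d$, turn $B_1\cup\dots\cup B_j$ into a single branch and keep $B_{j+1},\dots,B_d$. For $j\ge2$, the largest branch in the difference between the $j$th and $(j-1)$th profiles has size $|B_1|+\dots+|B_j|$. These sizes strictly increase, so the $d-1$ differences are linearly independent.

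*Suppose $W$ is a component of $G-Y$.* Take a longest path $y_0v_1\dots v_j$ with $y_0\in Y$ and all $v_i\in W$. Every neighbour of $v=v_j$ lies on this path or in $Y$. Extend the path to a single branch spanning $W$ and attached to $y_0$. Then $v$ is a leaf, and any of its at least $d$ neighbours can serve as its parent.

From each resulting profile, subtract the profile of the branch on $W\setminus\{v\}$, which is zero if $W=\{v\}$. The parents in $Y$ give distinct unit vectors, indexed by one-vertex branches. The parents $v_i$ give branches of size $|W|\ge2$ with distinct depth sums, so each has a nonzero coordinate that no other choice has. These vectors are therefore linearly independent, and the profiles are affinely independent.

We now prove by induction on $i\le d$ that either we win, or there are at least $a_in$ disjoint $i$-clusters of volume at most $b_i$, for suitable constants $a_i,b_i>0$. For $i=d$ this gives (B). For $i=1$ it follows from (F3), with $a_1=\varepsilon/2$.

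Suppose we have the clusters for some $i<d$. If half of them are components of $G-Y$, we win. Otherwise, for at least $a_in/2$ clusters $W$, choose an edge $xy$ with $x\in W$ and $y\notin W\cup Y$. Let $B(y)$ be the branch containing $y$. The simple move of $x$ to $y$ has size at most $b_i$. It affects the top of $B(y)$ in statistic (c) with $\Lambda=\mathbb N$.

Put $a=a_i/(40b_iM)$. By (F3), we may assume that at most $an$ branches have volume greater than $b_0(a)$. If $B(y)$ is such a branch for at least $a_in/4$ clusters, then (F1) applies.

Otherwise, for at least $a_in/4$ clusters $W$, the set $W\cup B(y)$ is an $(i+1)$-cluster of volume at most $b_{i+1}=b_i+b_0(a)$. Each branch occurs in at most $1+b_{i+1}$ of these, counted with multiplicity. A greedy choice gives $a_{i+1}n$ disjoint ones, where $a_{i+1}=a_i/(4d(1+b_{i+1}))$. This completes the induction. ∎

## 6. Proof of Theorem 2

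Fix an integer $A\ge d$. Take $M$ from Lemma 7, and then $q,s,c$ from Lemma 8. We choose a small constant $\eta>0$ last; the constants $L,\gamma,c_1$ below do not depend on it. We may assume that $n$ is large. By Lemma 3, we may also assume that $F$ has at least $n/60$ leaves.

Root $F$ at a vertex of maximum degree $\Delta(F)$. We will show that, for every $o\in V(G)$,
$$\Pr\big((\mathcal T,o)\cong F\text{ as rooted trees}\big)=
\begin{cases}O(n^{-(d-1)/2})&\text{always},\\ O(n^{-A})&\text{if }\Delta(F)<\eta n.\end{cases}\tag{5}$$

This implies the theorem. If $\Delta(F)<\eta n$, summing over $o$ gives $O(n^{1-A})$. Since $A\ge d$ is arbitrary, this proves part 2, and also part 1 for such $F$.

If $\Delta(F)\ge\eta n$, the image $o$ of the root must have degree at least $\eta n$ in $\mathcal T$. At most $4/\eta$ vertices have expected degree at least $\eta n/2$, and we sum (5) over these. By Pemantle–Peres, any other vertex has degree at least $\eta n$ with probability at most $e^{-\eta^2n/32}$. Part 1 follows.

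### Step 1: fixing the large-scale part of the isomorphism

Let $Y_0$ be the subtree of vertices of $F$ with at least $\eta n$ descendants. It has at most $1/\eta$ tips and contains no leaf of $F$. For each tip $y$ of $Y_0$, choose an independent uniformly random vertex $Q_y$ of $G$. Let $S$ be the union of the paths in $\mathcal T$ from $o$ to the vertices $Q_y$.

Suppose $\psi:F\to(\mathcal T,o)$ is a rooted isomorphism. With probability at least $\eta^{1/\eta}$, each $Q_y$ is a descendant of $\psi(y)$. In that case $\psi$ maps the path from the root to $y$ onto an initial segment of the path from $o$ to $Q_y$. So the restriction of $\psi$ to $Y_0$ is a map $\varphi$ determined by $S$ and $(Q_y)$.

At the cost of a constant factor, we may therefore fix $(Q_y)$, $S$ and $\varphi$, and condition on $S\subseteq\mathcal T$. It suffices to prove the bounds in (5) for the event
$$\mathcal E=\{\varphi\text{ extends to an isomorphism }F\to\mathcal T\}.$$
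Condition also on menus $D$ of sizes $\min(d_v,q)$. Then $\mathcal T$ is uniform on $\Omega=\{T\in\Omega_D:S\subseteq T\}$.

Put $Y=\varphi(Y_0)\subseteq S$. On $\mathcal E$, the profile of the branches is prescribed. So is the multiset of values of each statistic, and this multiset has sum at most $n$ and maximum at most $\eta n$.

### Step 2: boxes

Put $L=4q/c$. Let $\mathcal W$ be the family of nonempty sets of at most $s$ vertices that avoid $S$, induce a weakly connected subgraph of $D$, and contain no vertex of in-degree greater than $L$ in $D$. The number of members of $\mathcal W$ containing a given vertex is bounded in terms of $q,s,L$.

Select each member of $\mathcal W$ independently with probability $1/2$. Let $R$ be the union of the selected sets. Call a selected set $W$ *active* in $T\in\Omega$ if:

- it is disjoint from every other selected set;
- no vertex outside $W$ has its parent in $W$;
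- every vertex of $W$ has its parent in $W$ or outside $R$.

A *state* of $W$ is an acyclic choice of parents for its vertices, from their menus, with each parent in $W$ or outside $R$. There are at most $q^s$ states.

The vertices outside the active sets form a subtree, the *core*, which contains $V(G)\setminus R$. Assigning arbitrary states to the active sets gives a tree in $\Omega$ with the same active sets and the same core. This partitions $\Omega$ into boxes. Within a box, the states are independent and uniform.

For each $T\in\mathcal E\cap\Omega$, fix the family given by Lemma 8. Call its members, which are bundles or flexible sets, *items*. The *feet* of a flexible set are the parents of its vertices that lie outside it.

All vertex sets occurring in the items are disjoint and closed under descendants. Any of them that meets $S$ therefore contains some $Q_y$. Also, at most $cn/4$ vertices have in-degree greater than $L$. Hence at least $cn/2$ items have all their sets in $\mathcal W$.

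Such an item *survives* if its sets are selected, and no other member of $\mathcal W$ meeting its sets or its feet is selected. This prescribes a bounded number of selections, so it has probability at least some constant $2\gamma>0$.

The feet of a surviving item lie outside $R$; for bundles this uses compatibility. So its sets are active, and the following choices of parents are states, which we call *designated*:

- for a move, the choices before and after the move;
- for a flexible set, the $d$ choices in its definition.

Call a box useful if it contains a tree $T\in\mathcal E$ with at least $\gamma cn/2$ surviving items. By (M), each $T\in\mathcal E\cap\Omega$ lies in a useful box with probability at least $\gamma$. By (T), it remains to bound the probability of $\mathcal E$ within a useful box.

### Step 3: the estimate in a useful box

Fix a useful box, a tree witnessing its usefulness, and the surviving items of that tree. Now take a uniformly random tree in the box. Call an item *live* if all its sets are in designated states.

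Items are live independently, each with probability at least $q^{-sM}$. Put $c_1=\gamma cq^{-sM}/4$. Except with exponentially small probability, at least $c_1n$ items are live. Condition on which items are live, and on the states of all active sets outside the live items. The remaining states are independent, and each is uniform among its designated states.

*Suppose the items are bundles.* Each remaining state is a bit. All feet lie in the fixed core, so each move affects the same vertices as it does in the witnessing tree. The statistic therefore satisfies the hypotheses of Lemma 7 with $c_1$ in place of $c$. For $\eta$ small enough, $\mathcal E$ has conditional probability at most $n^{-A}$. This gives both bounds in (5).

*Suppose the items are flexible sets.* The profile of the tree is a constant plus the sum of the profiles on the live sets. These are independent, and each is uniform on $d$ affinely independent vectors. By Lemma 4, $\mathcal E$ has conditional probability $O(n^{-(d-1)/2})$.

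Finally, suppose in addition that $\Delta(F)<\eta n$. Say that a live set *uses* $y\in Y$ if $y$ occurs as a parent in one of its designated states. If some $y$ is used by more than $2d\eta n$ live sets, then its degree is less than $\eta n$ with exponentially small probability, and we are done.

Otherwise, each live set shares a used vertex with at most $2d^2s\eta n$ others. For $\eta$ small enough, we can greedily form $\Omega(n)$ disjoint groups of $A$ live sets, such that the sets in a group use pairwise disjoint subsets of $Y$. The profiles within a group occupy disjoint coordinates. So the values of their sum have affine dimension $A(d-1)\ge2A$, and each value has probability at least $d^{-A}$. Conditioning on the ungrouped sets and applying Lemma 4 to the groups gives $O(n^{-A})$.

This proves (5), and with it Theorem 2. ∎

## References

1. C. Beke, *The number of non-isomorphic spanning trees in regular graphs*, arXiv:2611.30899 (2026).
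2. C. Beke, V. Bošković, N. Kamčev and Y. Wang, *Optimal bounds on spanning tree embeddings*, arXiv:2610.08362 (2026).
3. V. Bitonti, L. Michel and A. Scott, *Anticoncentration of random spanning trees in graphs with large minimum degree*, arXiv:2603.17630 (2026).
4. A. Ferber, V. Jain and Y. Zhao, *On the number of Hadamard matrices via anti-concentration*, Combin. Probab. Comput. 31 (2022).
5. G. Halász, *Estimates for the concentration function of combinatorial number theory and probability*, Period. Math. Hungar. 8 (1977), 197–211.
6. A. V. Kostochka, *The number of spanning trees in graphs with a given degree sequence*, Random Structures Algorithms 6 (1995), 269–274.
7. H. Lee, *Anticoncentration of random spanning trees in almost regular graphs*, arXiv:2601.07740 (2026).
8. R. Pemantle and Y. Peres, *Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures*, Combin. Probab. Comput. 23 (2014); arXiv:1108.0687.
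9. Y. Wang, *On the number of distinct spanning trees in pseudorandom graphs*, arXiv:2605.12742 (2026).
10. Z. Yan and L.-M. Zhang, *An extremal theorem for non-isomorphic spanning trees*, arXiv:2609.30201 (2026).
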